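\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Periodicity of nim friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Friezes, nim addition, Welter's function, Coxeter groups, Dynkin types}

\begin{abstract}
We prove that frieze patterns built with nim addition are always periodic, which answers a question recorded by Morier-Genoud. The result holds in every Dynkin type, and we determine the simply laced affine types in which it remains true. The proofs rest on an action of Coxeter groups on tuples of natural numbers. We classify the graphs for which all orbits of this action are finite.
\end{abstract}
\maketitle

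%--------------------------------------------
\section{Introduction}

In the frieze patterns of Conway and Coxeter \cite{Coxeter71,ConCox73}, a diamond with entries $a,d$ at its left and right and $b,c$ at its top and bottom satisfies $ad=bc+1$. Shephard \cite{Shephard76} studied the rule $a+d=b+c+1$. Both rules force periodicity. A third rule,
\[
a\oplus d=(b\oplus c)+1,
\]
appears in Conway's method \cite[Chapter 13]{ONAG} for computing Welter's function \cite{Welter54}. Here $\oplus$ is \emph{nim addition}, that is, binary addition without carries, and $+$ is ordinary addition. Whether friezes obeying this rule are always periodic is one of the open questions in Morier-Genoud's survey \cite{MG15}. The purpose of this paper is to answer it.

Like ordinary friezes \cite{ARS10}, these patterns can be attached to any acyclic quiver. Let $G$ be a finite simple graph with vertex set $I$, oriented without oriented cycles, and let $\N=\{0,1,2,\ldots\}$. A \emph{nim frieze of type $G$} is a family of numbers $x(j,m)\in\N$, for $j\in I$ and $m\in\Z$, satisfying
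\begin{equation}\label{eq::rule}
x(j,m)\oplus x(j,m+1)=1+\Big(\bigoplus_{j\to i}x(i,m)\ \oplus\ \bigoplus_{i\to j}x(i,m+1)\Big).
\end{equation}
It has \emph{period} $h\geq 1$ if $x(j,m+h)=x(j,m)$ for all $j$ and $m$; we do not ask $h$ to be minimal. Type $A_n$ gives the patterns with $n$ rows between two rows of zeros, as in Figure \ref{figu::frieze}.

\begin{figure}[ht]
\[
\begin{array}{cccccccccccccccc}
 & &0& &0& &0& &0& &0& &0& &0& \\
\cdots&1& &4& &0& &12& &9& &1& &4& & \\
 & &4& &3& &11& &4& &7& &4& &3&\cdots\\
\cdots&3& &2& &7& &2& &11& &3& &2& & \\
 & &4& &7& &15& &12& &0& &4& &7&\cdots\\
 &0& &0& &0& &0& &0& &0& &0& &
\end{array}
\]
\caption{A nim frieze of type $A_4$.}\label{figu::frieze}
\end{figure}

Since a carry can create a new binary digit, it is not clear from the rule that the entries stay bounded. They do.

\begin{theorem}[\ref{theo::dynkin}, \ref{coro::folding}]
Every nim frieze of type $A_n$ has period $n+1$. More generally, in any Dynkin type the Coxeter number is a period of every nim frieze.
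\end{theorem}

For ordinary friezes, periodicity is tied to Dynkin types \cite{ARS10}. Nim friezes behave differently.

\begin{theorem}[\ref{theo::affine}]
All nim friezes of types $\widetilde A_3$ and $\widetilde D_n$ are periodic. In types $\widetilde A_n$ with $n\geq 2$ even, none is periodic. Non-periodic nim friezes also exist in types $\widetilde A_n$ with $n\geq5$ odd, and in types $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$.
\end{theorem}

Both theorems come from the fact that the nim rule defines an action of the Coxeter group of $G$ on $\N^I$. Call two distinct vertices \emph{twins} if they have the same neighbours, and let $G^\circ$ be the induced subgraph obtained by keeping one vertex from each class of vertices with the same neighbours.

\begin{theorem}[\ref{theo::classification}]
All orbits of this action are finite if and only if $G^\circ$ is a disjoint union of Dynkin diagrams.
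\end{theorem}

For Shephard's rule, the analogous action is the usual reflection representation, shifted by a constant, and a frieze is an orbit of a Coxeter element. We borrow this point of view. A connection between Welter's game and Weyl groups was developed by Kawanaka \cite{Kawanaka01}, and in type $A_n$ our action is closely related to the fact that Welter's function is symmetric in its arguments. The proofs below use no game theory. They do not decide periodicity for every individual quiver of wild type; see the end of Section \ref{sect::other}.

%--------------------------------------------
\section{Nim friezes of types $A_n$, $D_n$ and $E_n$}

Write $i\sim j$ when $i$ and $j$ are adjacent in $G$. The \emph{Coxeter group} $W$ of $G$ has generators $s_j$, for $j\in I$, and relations $s_j^2=1$, $s_is_js_i=s_js_is_j$ if $i\sim j$, and $s_is_j=s_js_i$ otherwise. For $x\in\N^I$, put
\[
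y_j(x)=\bigoplus_{i\sim j}x_i,\qquad p_j(x)=y_j(x)+1,
\]
and let $s_j\cdot x$ be obtained from $x$ by replacing $x_j$ with $x_j\oplus p_j(x)$.

\begin{proposition}\label{prop::action}
This defines an action of $W$ on $\N^I$. For every $k\geq0$, it induces an action on $(\Z/2^k\Z)^I$.
\end{proposition}

The proposition reduces to an identity between two numbers. For positive integers $p$ and $q$, set
\[
p*q=\big((p-1)\oplus q\big)+1 .
\]

\begin{lemma}\label{lemm::identity}
We have $p*(q*p)=p\oplus(p*q)$.
\end{lemma}

\begin{proof}
Let $v$ be the $2$-adic valuation, and for $a\geq 1$ let $M(a)=2^{v(a)+1}-1$, so that $a-1=a\oplus M(a)$. Put $r=q*p$ and $r'=p*q$.

If $v(p)\neq v(q)$, then the lowest zero digit of $(q-1)\oplus p$ is in position $\min(v(p),v(q))$, and the same holds for $(p-1)\oplus q$. Hence $v(r)=v(r')=\min(v(p),v(q))$. If $v(p)=v(q)$, then $r=r'$ and $v(r)>v(p)$. In both cases $M(r)=M(r')$, and therefore
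\[
r=p\oplus q\oplus M(q)\oplus M(r),\qquad r'=p\oplus q\oplus M(p)\oplus M(r).
\]
Let $u=p\oplus r'=q\oplus M(p)\oplus M(r)$. If $v(p)<v(q)$, then $M(p)=M(r)$ and $u=q$. Otherwise $v(p)$ and $v(r)$ are both at least $v(q)$, so the non-zero digits of $M(p)\oplus M(r)$ lie in positions greater than $v(q)$. In either case $u>0$ and $M(u)=M(q)$. It follows that
\[
u-1=q\oplus M(q)\oplus M(p)\oplus M(r)=(p-1)\oplus r,
\]
which says that $u=p*r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop::action}]
The number $p_j(x)$ depends only on the entries at the neighbours of $j$. Hence $s_j$ acts as an involution, and the involutions of non-adjacent vertices commute.

Let $i\sim j$, $p=p_i(x)$ and $q=p_j(x)$. Applying $s_i$, $s_j$, $s_i$ in turn nim-adds first $p$ to $x_i$, then $q*p$ to $x_j$, and finally $p*(q*p)$ to $x_i$. By Lemma \ref{lemm::identity}, the total effect is
\[
(x_i,x_j)\longmapsto\big(x_i\oplus(p*q),\ x_j\oplus(q*p)\big).
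\]
This is symmetric in $i$ and $j$, which proves the braid relation. The last statement holds because both $\oplus$ and $+$ are compatible with reduction modulo $2^k$.
\end{proof}

List the vertices as $j_1,\ldots,j_n$ so that the tail of each arrow comes before its head, and consider the Coxeter element $c=s_{j_n}\cdots s_{j_1}$. Rule \eqref{eq::rule} says precisely that
\begin{equation}\label{eq::coxeter}
x(\,\cdot\,,m+1)=c\cdot x(\,\cdot\,,m).
\end{equation}
So each $x\in\N^I$ is the column $x(\,\cdot\,,0)$ of exactly one nim frieze, and this frieze is periodic if and only if the orbit of $x$ under $c$ is finite.

\begin{theorem}\label{theo::dynkin}
Every nim frieze of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$ has period $n+1$, $2n-2$, $12$, $18$ or $30$, respectively.
\end{theorem}

\begin{proof}
These numbers are the orders of the Coxeter elements of $W$ \cite[Sections 3.16--3.18]{Humphreys}. Apply Proposition \ref{prop::action} and \eqref{eq::coxeter}.
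\end{proof}

%--------------------------------------------
\section{Nim friezes of affine types}

By an \emph{affine diagram} we mean one of the graphs $\widetilde A_n$ (the cycle on $n+1\geq3$ vertices), $\widetilde D_n$ ($n\geq4$), $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Throughout this section, $\Gamma$ is an induced subgraph of $G$ which is an affine diagram, and $W_\Gamma\subseteq W$ is the subgroup generated by the $s_j$ with $j\in\Gamma$. Our non-periodic examples all come from the following statement.

\begin{proposition}\label{prop::infinite}
Assume that no two vertices of $\Gamma$ are twins in $G$. Then every element of infinite order in $W_\Gamma$ has an infinite orbit in $\N^I$.
\end{proposition}

To prove it, we record the carries of the action in a decreasing chain of root subsystems. We then choose the digits of $x$ so that this chain never terminates.

%........................
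\subsection{Roots and alcoves}

Let $Q$ be the free abelian group with basis $(\alpha_i)_{i\in I}$. Give it the symmetric form for which $(\alpha_i,\alpha_j)$ is $2$ if $i=j$, is $-1$ if $i\sim j$, and is $0$ otherwise. The group $W$ acts linearly on $Q$ by $s_j(\lambda)=\lambda-(\lambda,\alpha_j)\alpha_j$, preserving the form. We write $w(\lambda)$ for this action and keep $w\cdot x$ for the action on $\N^I$.

We need the following standard facts, for which see \cite[Chapter 4 and Section 6.5]{Humphreys} and \cite[Chapter 6]{Kac}. Let $\Phi$ be the set of \emph{roots} $w(\alpha_j)$, with $w\in W_\Gamma$ and $j\in\Gamma$. The reflection of the root $\beta=w(\alpha_j)$ is $r_\beta=ws_jw^{-1}$. On the lattice spanned by $\Phi$, the form has radical $\Z\delta$, and $\Phi+\delta=\Phi$. The classes $\bar\beta$ of the roots modulo $\Z\delta$ form a finite simply laced root system $\bar\Phi$.

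The roots can be viewed as affine functions on a Euclidean space, with $\delta$ the constant function $1$. The zero set of a root is its \emph{wall}, and the walls cut the space into simplices called \emph{alcoves}. The group $W_\Gamma$ acts on this space, is simply transitive on the alcoves, and has a finite index subgroup consisting of translations. Let $A$ be the alcove on which all $\alpha_j$, $j\in\Gamma$, are positive. The roots vanishing at a point of the closure of $A$ form a finite root system, whose simple roots are the $\alpha_j$ vanishing there.

For a root $\beta$, define $\varphi_\beta\colon Q/2Q\to\Z/2\Z$ by $\varphi_\beta(\lambda)=(\lambda,\beta)\bmod 2$. This linear form is not zero, since every vertex of $\Gamma$ has a neighbour. The hypothesis on twins is used only in the next lemma.

\begin{lemma}\label{lemm::separation}
Assume that no two vertices of $\Gamma$ are twins in $G$. If $\beta$ and $\gamma$ are roots with $\bar\beta\neq\pm\bar\gamma$, then $\varphi_\beta\neq\varphi_\gamma$.
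\end{lemma}

\begin{proof}
If $(\beta,\gamma)=\pm1$, the two forms differ at $\beta$. Otherwise $(\beta,\gamma)=0$, and the two walls meet in an affine subspace $L$ of codimension $2$. Choose a point of $L$ lying only on walls which contain $L$, and let $w\in W_\Gamma$ move it into the closure of $A$. The roots vanishing at its image form a root system with two simple roots $\alpha_u$ and $\alpha_{u'}$.

This system contains the orthogonal roots $w(\beta)$ and $w(\gamma)$, so it has type $A_1\times A_1$. Thus $u$ and $u'$ are not adjacent, and $w(\beta),w(\gamma)$ equal $\alpha_u,\alpha_{u'}$ up to signs and order. As $u$ and $u'$ are not twins, some vertex $i$ of $G$ is adjacent to exactly one of them. The forms $\varphi_\beta$ and $\varphi_\gamma$ differ at $w^{-1}(\alpha_i)$.
\end{proof}

%........................
\subsection{Description of the carries}

Fix $x\in\N^I$. Let $x^{(k)}\in Q$ be the vector whose coefficient on $\alpha_i$ is the $k$-th binary digit of $x_i$, the units digit having number $0$. Define
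\[
W_k=\{w\in W_\Gamma : w\cdot x\equiv x \bmod 2^k\},\qquad \Phi_k=\{\beta\in\Phi : r_\beta\in W_k\}.
\]
By Proposition \ref{prop::action}, $W_k$ is a subgroup of finite index in $W_\Gamma$ which depends only on $x$ modulo $2^k$. We have $\Phi=\Phi_0\supseteq\Phi_1\supseteq\cdots$, and $\Phi_k$ is stable under $W_k$, in particular under its own reflections. Its image $\bar\Phi_k$ in $\bar\Phi$ is therefore a root system, possibly reducible or empty. For $w\in W_\Gamma$ and $j\in\Gamma$, the definitions give
\begin{equation}\label{eq::depth}
w(\alpha_j)\in\Phi_k\iff 2^k \text{ divides } p_j(w^{-1}\cdot x).
\end{equation}

\begin{lemma}\label{lemm::criterion}
Let $\beta\in\Phi_k$, and let $\xi$ be a point lying on the wall of $\beta$ and on no other wall. Among the walls of the roots $\gamma\in\Phi_k$ with $(\gamma,\beta)$ odd, let $N_k(\xi)$ be the number which separate $\xi$ from $A$. Then $\beta\in\Phi_{k+1}$ if and only if $(x^{(k)},\beta)+N_k(\xi)$ is odd.
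\end{lemma}

\begin{proof}
The point $\xi$ is interior to a facet of an alcove $w(A)$, so $\pm\beta=w(\alpha_j)$ for some $j\in\Gamma$. Write $w=s_{i_1}\cdots s_{i_t}$ with all $i_u\in\Gamma$, and put
\[
w_u=s_{i_1}\cdots s_{i_u},\qquad \beta_u=w_{u-1}(\alpha_{i_u}),\qquad z_u=w_u^{-1}\cdot x .
\]
Then $z_0=x$ and $z_u=s_{i_u}\cdot z_{u-1}$. Let $\varepsilon_u$ be $1$ if $\beta_u\in\Phi_k$, and $0$ otherwise.

The $k$-th digit of $y_i(z)$ is $(z^{(k)},\alpha_i)$ modulo $2$. The $k$-th digit of $p_i(z)=y_i(z)+1$ differs from it exactly when $2^k$ divides $p_i(z)$. By \eqref{eq::depth}, we obtain
\[
z_u^{(k)}\equiv s_{i_u}\big(z_{u-1}^{(k)}\big)+\varepsilon_u\alpha_{i_u}\pmod{2Q}.
\]
Applying $w_u$ and summing over $u$ gives
\[
w\big(z_t^{(k)}\big)\equiv x^{(k)}+\sum_{u=1}^t\varepsilon_u\beta_u\pmod{2Q}.
\]
We know that $2^k$ divides $p_j(z_t)$. So $2^{k+1}$ divides it if and only if the $k$-th digit of $y_j(z_t)$ is $1$, that is, if and only if
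\[
\big(z_t^{(k)},\alpha_j\big)\equiv\big(x^{(k)},\beta\big)+\sum_{u=1}^t\varepsilon_u(\beta_u,\beta)\pmod 2
\]
is odd.

The sequence of alcoves $A,w_1(A),\ldots,w_t(A)$ crosses the wall of $\beta_u$ at its $u$-th step. It crosses a given wall an odd number of times exactly when that wall separates $A$ from $w(A)$. For a wall other than that of $\beta$, this is the same as separating $A$ from $\xi$. Since $(\beta,\beta)$ is even, the last sum has the parity of $N_k(\xi)$.
\end{proof}

%........................
\subsection{Parallel walls}

Let $C$ be an irreducible component of $\bar\Phi_k$, and let $\bar\beta\in C$. The classes $\bar\gamma\in C$ with $(\bar\gamma,\bar\beta)=1$ fall into pairs $\{\bar\gamma,\bar\beta-\bar\gamma\}$. We denote the number of pairs by $e(C)$. It does not depend on $\bar\beta$, because the Weyl group of $C$ is transitive on $C$. If $C$ has type $A_n$, then $e(C)=n-1$.

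\begin{lemma}\label{lemm::parallel}
Let $C$ be an irreducible component of $\bar\Phi_k$.
\begin{enumerate}
\item There is an integer $m\geq1$, the \emph{step} of $C$ in $\Phi_k$, such that for every $\beta\in\Phi_k$ with $\bar\beta\in C$, the roots of $\Phi_k$ of class $\bar\beta$ are the $\beta+jm\delta$, $j\in\Z$.
\item If $e(C)+m\,(x^{(k)},\delta)$ is even, then $\Phi_{k+1}$ contains all of these roots or none of them.
\item If it is odd, then $\Phi_{k+1}$ contains every second one. In this case $C$ is a component of $\bar\Phi_{k+1}$, with step $2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\{n\in\Z:\beta+n\delta\in\Phi_k\}$. Having finite index, $W_k$ contains a translation which moves the wall of $\beta$, so $Z\neq\{0\}$. Reflecting one wall in a parallel one shows that $2n'-n\in Z$ whenever $n,n'\in Z$. Hence $Z=m_\beta\Z$ for some $m_\beta\geq1$.

Suppose that $\gamma\in\Phi_k$ and $(\beta,\gamma)=1$. The reflection $r_\gamma$ sends $\beta+n\delta$ to $\beta-\gamma+n\delta$, so $\beta-\gamma\in\Phi_k$ and $m_{\beta-\gamma}=m_\beta$. The reflection in $\gamma+m_\gamma\delta$ sends $\beta$ to $\beta-\gamma-m_\gamma\delta$, so $m_\beta$ divides $m_\gamma$. By symmetry $m_\beta=m_\gamma$, and (1) follows from the irreducibility of $C$.

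For each $j\in\Z$, choose a point $\xi_j$ on the wall of $\beta+jm\delta$ and on no other wall. The walls counted by $N_k(\xi_j)$ split into $e(C)$ groups, one for each pair $\{\bar\gamma,\bar\beta-\bar\gamma\}$. Fix a pair, choose a representative $\gamma\in\Phi_k$, and put $\gamma'=\beta-\gamma\in\Phi_k$. By (1), the walls of this group are the hyperplanes on which $\gamma$ or $\gamma'$ takes a value in $m\Z$. Modulo $2$, and up to a constant independent of $j$, the number of them separating $\xi_j$ from $A$ is
\[
\lfloor\gamma(\xi_j)/m\rfloor+\lfloor\gamma'(\xi_j)/m\rfloor=-j-1 .
\]
Here the equality holds because $\gamma(\xi_j)/m$ and $\gamma'(\xi_j)/m$ are non-integers with sum $-j$. Thus $N_k(\xi_j)\equiv N_k(\xi_0)+j\,e(C)$ modulo $2$. When $j$ increases by one, the quantity in Lemma \ref{lemm::criterion} therefore changes by $e(C)+m\,(x^{(k)},\delta)$ modulo $2$.

This proves (2) and the first statement of (3). The condition in (3) is the same for all $\bar\beta\in C$, so it gives $C\subseteq\bar\Phi_{k+1}\subseteq\bar\Phi_k$, and the last statement follows.
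\end{proof}

\begin{lemma}\label{lemm::odd}
Let $C$ be a component of $\bar\Phi_k$ with $e(C)$ odd, and assume that $(x^{(l)},\delta)=0$ for all $l\geq k$. Let $\tau\in W_\Gamma$ be a translation which moves the wall of some root with class in $C$. Then the orbit of $x$ under $\tau$ is infinite.
\end{lemma}

\begin{proof}
Let $m$ be the step of $C$ in $\Phi_k$. By Lemma \ref{lemm::parallel}(3) and induction, $C$ is a component of $\bar\Phi_l$ with step $2^{l-k}m$ for every $l\geq k$.

Suppose that $\tau^N\cdot x=x$ for some $N\geq1$. Then $\tau^N$ lies in every $W_l$, so it preserves every $\Phi_l$. By hypothesis, there are a class in $C$ and an integer $d\neq0$ such that $\tau^N$ adds $d\delta$ to each root of that class. Hence $2^{l-k}m$ divides $d$ for all $l\geq k$, which is impossible.
\end{proof}

%........................
\subsection{Constructing non-periodic friezes}

It remains to choose the first digits of $x$ so as to produce a component $C$ with $e(C)$ odd.

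\begin{proof}[Proof of Proposition \ref{prop::infinite}]
An element of infinite order has a power $\tau$ which is a non-trivial translation. Choose a simple root $a$ of $\Gamma$ whose wall is moved by $\tau$, and a simple root $b$ of $\Gamma$ with $(a,b)=-1$.

Call a pair $(k,x)$ \emph{admissible} if all entries of $x$ are less than $2^k$ and the set $\Phi_k$ attached to $x$ contains $a$ and $b$. For instance, $(0,0)$ is admissible. Choose an admissible pair for which the component $C$ of $\bar\Phi_k$ containing $\bar a$ has as few elements as possible. We claim that $e(C)$ is odd. The proposition then follows from Lemma \ref{lemm::odd}, because $x^{(l)}=0$ for $l\geq k$.

Suppose that $e(C)$ is even. Then $C$ is not of type $A_2$, so there is $\gamma\in\Phi_k$ whose class lies in $C$ and differs from $\pm\bar a$, $\pm\bar b$ and $\pm(\bar a+\bar b)$. By Lemma \ref{lemm::separation}, the non-zero forms $\varphi_a$, $\varphi_b$, $\varphi_{a+b}=\varphi_a+\varphi_b$ and $\varphi_\gamma$ are distinct. So $\varphi_a$, $\varphi_b$ and $\varphi_\gamma$ are linearly independent.

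The numbers $N_k(\xi)$ in Lemma \ref{lemm::criterion} do not depend on $x^{(k)}$. We can therefore choose the digits $x^{(k)}$ so that $a,b\in\Phi_{k+1}$ and $\gamma\notin\Phi_{k+1}$. This gives an admissible pair at level $k+1$. Its component containing $\bar a$ lies in $C$, so it equals $C$ by minimality. Thus $\Phi_{k+1}$ contains some, but not all, of the roots of $\Phi_k$ of class $\bar\gamma$. We are in case (3) of Lemma \ref{lemm::parallel}, and the step of $C$ in $\Phi_{k+1}$ is even.

Now repeat the construction at level $k+1$, with a root of $\Phi_{k+1}$ of class $\bar\gamma$. By the same argument we are again in case (3). But $e(C)$ and the step are now both even, which puts us in case (2). This contradiction proves the claim.
\end{proof}

In the presence of twins, orbits can be finite even though $W$ is infinite.

\begin{lemma}\label{lemm::twins}
Let $G$ be any finite simple graph. If $G^\circ$ is a disjoint union of Dynkin diagrams, then all orbits of $W$ in $\N^I$ are finite.
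\end{lemma}

\begin{proof}
Consider the vector $y(x)=(y_i(x))_{i\in I}$. The generator $s_j$ replaces $y_i$ with $y_i\oplus(y_j+1)$ for $i\sim j$, and leaves the other $y_i$ unchanged. So $W$ acts on the set of vectors $y(x)$. If $j$ and $j'$ are twins, then $y_j(x)=y_{j'}(x)$, and $s_j$ and $s_{j'}$ act in the same way on this set. The orbits of $W$ on it are therefore those of the Coxeter group of $G^\circ$, which is finite.

It follows that the numbers $p_j(w\cdot x)$, for $j\in I$ and $w\in W$, take finitely many values. Choose $k$ so that these values and the entries of $x$ are less than $2^k$. Since $\{0,\ldots,2^k-1\}$ is closed under $\oplus$, all entries of all $w\cdot x$ are less than $2^k$.
\end{proof}

\begin{theorem}\label{theo::affine}
Let $G$ be an affine diagram, with any acyclic orientation.
\begin{enumerate}
\item If $G$ is $\widetilde A_3$ or $\widetilde D_n$, then every nim frieze of type $G$ is periodic.
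\item In all other cases, some nim frieze of type $G$ is not periodic.
\item If $G$ is $\widetilde A_n$ with $n$ even, then no nim frieze of type $G$ is periodic.
\end{enumerate}
\end{theorem}

\begin{proof}
The graph $G^\circ$ is $A_2$ for $\widetilde A_3$ and $\widetilde D_4$, and it is $A_{n-1}$ for $\widetilde D_n$ with $n\geq5$. So (1) follows from Lemma \ref{lemm::twins}.

The other affine diagrams have no twins, and a Coxeter element of an infinite Coxeter group has infinite order \cite{Howlett82}. Hence (2) follows from \eqref{eq::coxeter} and Proposition \ref{prop::infinite} with $\Gamma=G$.

In (3), the root system $C=\bar\Phi_0$ has type $A_n$, so $e(C)=n-1$ is odd. As $\Gamma=G$, the vector $\delta$ is orthogonal to all of $Q$. Lemma \ref{lemm::odd} then applies to every $x$, with $k=0$ and with $\tau$ a power of $c$ which is a non-trivial translation.
\end{proof}

For example, type $\widetilde A_2$ shows that every sequence in $\N$ satisfying
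\[
u_{t+3}=u_t\oplus\big(1+(u_{t+1}\oplus u_{t+2})\big)
\]
is unbounded. One such sequence begins $0,0,0,1,2,4,6,1,12,8$.

%--------------------------------------------
\section{Nim friezes of other types}\label{sect::other}

We first complete the Dynkin case. Let $(C_{ij})$ be a Cartan matrix of finite type, and orient its diagram. Nim friezes of this type are defined by \eqref{eq::rule}, with the term indexed by $i$ repeated $|C_{ij}|$ times in the nim sum. We reduce to the simply laced case by folding, as Dupont \cite{Dupont08} did for cluster algebras and Fontaine and Plamondon \cite{FP16} did for ordinary friezes.

\begin{corollary}\label{coro::folding}
Every nim frieze of type $B_n$, $C_n$, $F_4$ or $G_2$ has period $2n$, $2n$, $12$ or $6$, respectively.
\end{corollary}

\begin{proof}
Each of these diagrams is the quotient of a simply laced diagram $\Delta$ by an automorphism, in such a way that a vertex in the orbit $j$ has exactly $|C_{ij}|$ neighbours in the orbit $i\neq j$, and none in its own orbit. One takes $\Delta=A_{2n-1}$ and $D_{n+1}$ for the two infinite families, $E_6$ for $F_4$, and $D_4$ for $G_2$. Lift the orientation to $\Delta$, and give each vertex of the orbit $j$ the row $x(j,\,\cdot\,)$. The result satisfies \eqref{eq::rule} for $\Delta$, so Theorem \ref{theo::dynkin} applies.
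\end{proof}

We now turn to arbitrary graphs.

\begin{theorem}\label{theo::classification}
For a finite simple graph $G$, the following are equivalent:
\begin{enumerate}
\item $G^\circ$ is a disjoint union of Dynkin diagrams;
\item every orbit of $W$ in $\N^I$ is finite;
\item every element of $W$ has only finite orbits in $\N^I$.
\end{enumerate}
When they hold, all nim friezes of type $G$ are periodic, for every acyclic orientation.
\end{theorem}

\begin{proof}
Lemma \ref{lemm::twins} shows that (1) implies (2). Clearly (2) implies (3), and (3) gives the last statement by \eqref{eq::coxeter}.

Suppose that (1) fails. If $G^\circ$ contains a cycle, let $\Gamma$ be a shortest one. Otherwise some component of $G^\circ$ is a tree which is not a Dynkin diagram, and such a tree has a subtree $\Gamma$ of type $\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. In both cases $\Gamma$ is an induced subgraph of $G$, and no two of its vertices are twins in $G$. By Proposition \ref{prop::infinite}, a non-trivial translation in $W_\Gamma$ has an infinite orbit, so (3) fails.
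\end{proof}

For instance, nim friezes on complete bipartite graphs, and in particular on all stars, are periodic.

Outside Dynkin and affine types, a single Coxeter element can have only finite orbits even when the conditions of Theorem \ref{theo::classification} fail. Attach two new leaves $u$ and $u'$ to one vertex of $E_8$, with both arrows pointing towards the leaves. Then $G^\circ$ is not a Dynkin diagram. On the other hand, \eqref{eq::rule} shows that $x(u,m)\oplus x(u',m)$ does not depend on $m$. The rows indexed by $E_8$ thus evolve as if the two leaves were held fixed, so they have period $30$ by Proposition \ref{prop::action}. The rows of $u$ and $u'$ then have period $60$. We leave open the problem of deciding, for an arbitrary acyclic quiver of wild type, whether all of its nim friezes are periodic.

%------------------------------------------------

\end{document}
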